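\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newenvironment{proof}[1][Proof]{\par\noindent\textbf{#1. }}
{$\bigtriangleup$\par\medskip}

\newcommand{\si}{\sigma}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\LA}{\langle}
\newcommand{\RA}{\rangle}
\newcommand{\ot}{\otimes}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\Ver}{\mathrm{Ver}_p}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
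\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\FP}{FPdim}

\begin{document}
\title{The Nilpotency Degree of Relatively Free Algebras with the Identity $x^p=0$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Over an infinite field of characteristic $p>0$, the nilpotency degree of the $d$-generated relatively free associative algebra with the identity $x^p=0$ is shown to be $\frac{p(p-1)}{2}d+O(1)$. The same formula is obtained for the highest degree in a minimal generating system of the algebra of invariants of $d$ matrices of size $p\times p$.
\end{abstract}

\section{Introduction}

Throughout, $K$ is an infinite field and $p$ is its characteristic. We write $N_{n,d}$ for the relatively free associative $K$-algebra without unity which has generators $x_1,\ldots,x_d$ and satisfies the identity $x^n=0$. Its {\it nilpotency degree} $C(n,d,K)$ is the least $C$ such that all words of length $C$ vanish in $N_{n,d}$. Let $C^{*}(n,d,K)$ be the least $C$ such that $I^C=0$ whenever $I$ is an ideal generated by $d$ elements in an algebra with the identity $x^n=0$. Clearly, $C(n,d,K)\leq C^{*}(n,d,K)$.

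If $p=0$ and $d\geq2$, then $n(n+1)/2\leq C(n,d,K)\leq n^2$ (see~\cite{Kuzmin},~\cite{Raz}). The nilpotency degree is bounded in $d$ also for $p>n$. For $0<p\leq n$ it grows with $d$, and the rate of growth was known only for small $n$. Lopatin~\cite{Lop05} found a basis of $N_{3,d}$ and deduced that $C(3,d,K)=d+3$ for $p=2$, $d\geq3$, and $C(3,d,K)=3d+1$ for $p=3$, $d\geq2$. In~\cite{Lop12} he estimated $C(4,d,K)$ and proved that $C(n,d,K)\leq 4\cdot2^{n/2}d$ for $p>n/2$. Domokos~\cite{Dom}, using a theorem of Derksen and Makam~\cite{DM}, showed that
$$\max\{d+1,\,n(n+1)/2\}\leq C(n,d,K)\leq (d+2)n^4\qquad (0<p\leq n,\ d\geq2).$$

In this article the exact rate of growth is found for $n=p$, where $p$ is an arbitrary prime (see Theorems~\ref{theo1}--\ref{theo3}). There are numbers $r$ and $d_0$, depending only on $p$, with the following properties:
$$
\begin{array}{ll}
\mbox{for all } d: & \frac{p(p-1)}{2}(d-r)< C(p,d,K)\leq (p-1)^2d+1;\\[2mm]
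\mbox{for } d\geq d_0: & C(p,d,K)\leq C^{*}(p,d,K)=\frac{p(p-1)}{2}\,d+1.
\end{array}
$$
In particular,
$$C(p,d,K)=\frac{p(p-1)}{2}\,d+O(1).$$
As an application, the same formula is proved for the highest degree of a minimal generator of the $p\times p$ matrix invariant algebra (see Theorem~\ref{theo4}). We do not compute $r$ and $d_0$, and the bounded term in these formulas is left undetermined.

The coefficient $p(p-1)/2=1+2+\cdots+(p-1)$ comes from an algebra $\fq$ in the Verlinde category $\Ver$. This algebra contains each of the $p-1$ simple objects once, and each of them contributes one summand. The lower bound is obtained by evaluating words on $\fq$. For the upper bound, identities of $N_{p,d}$ are interpreted in a quotient of the category of tilting $GL_p$-modules. We show that splitting of a morphism in this quotient can be tested in $\Ver$ (Proposition~\ref{prop1}). This reduces the problem to a statement on pairwise orthogonal vectors (Proposition~\ref{prop2}).

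Several of the tools are borrowed. The relation between nil algebras and trace identities is due to Procesi~\cite{Pro} and Razmyslov~\cite{Raz}. The simultaneous use of the symmetrizer and the antisymmetrizer is Razmyslov's idea, and his verbally prime varieties in characteristic $p$~\cite{Raz} are precursors of the algebra $\fq$. Splitting objects were studied in~\cite{BEO} and~\cite{Cou}. The fact that a nilpotent radical lets one pass from ideals of objects to ideals of morphisms appears in~\cite{CEO}, and the Perron--Frobenius theorem is applied to cells in~\cite{KM}. Lemma~\ref{lemma7} is modelled on the description of prime ideals of twisted commutative algebras by Grassmannians~\cite{SS}.

\section{Preliminaries}

Dimensions of homogeneous components of $N_{n,d}$ do not change when $K$ is extended, so we assume that $K$ is algebraically closed. For $n=p=2$ the algebra $N_{2,d}$ is commutative and has a basis of square-free monomials, which makes Theorems~\ref{theo1}--\ref{theo3} obvious. Therefore, up to the last section, we let
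$$n=p=2k+1,\qquad \be=\frac{p(p-1)}{2}=kp.$$

The component of multidegree $\De$ of a multigraded algebra $A$ is denoted by $A(\De)$. We abbreviate $(\be,\ldots,\be,1,\ldots,1)$ to $\be^d1^r$. Put
$$T_p(a_1,\ldots,a_p)=\sum_{\si\in S_p}a_{\si(1)}\cdots a_{\si(p)}.$$
Multilinear identities of $N_{p,d}$ are spanned by the elements $uT_p(w_1,\ldots,w_p)v$, where $u,v,w_1,\ldots,w_p$ are words and $u,v$ may be empty. In the group algebra $KS_m$ we put $\Sym_m=\sum\si$ and $\Alt_m=\sum\sgn(\si)\si$.

Our categories are $K$-linear and symmetric monoidal, with unit object $\one$. Objects have duals, spaces of morphisms are finite dimensional, and the Krull--Schmidt theorem holds. We write $A\mid B$ if $A$ is a direct summand of $B$, and $\LA A\RA$ for the class of all summands of the objects $A\ot W$. Note that $A\mid A\ot A^*\ot A$, hence $A^*\in\LA A\RA$. The morphism $f\ot{\rm id}_W$ is denoted by $f\ot W$. The symmetric power $S^mA$ is the object of $S_m$-coinvariants of $A^{\ot m}$.

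A morphism is called {\it radical} if none of its components between indecomposable summands is invertible. For an indecomposable $P$, the {\it multiplicity space} of $P$ in $Z$ is $[Z]_P=\Hom(P,Z)/\rad$. Composition identifies its dual with $\Hom(Z,P)/\rad$. A morphism is a split epimorphism if and only if it is surjective on all multiplicity spaces.

Let $V=K^p$ and let $\fg=V\ot V^*$ be the matrix algebra. Denote by $\cT$ the category of tilting $GL(V)$-modules. Since $\Lambda^jV\mid V^{\ot j}$ for $j<p$, its objects are the summands of direct sums of tensor products of $V$, $V^*$ and $\det^{\pm1}$. Their characters lie in the ring $\cR=\mathbb{C}[z_1^{\pm1},\ldots,z_p^{\pm1}]^{S_p}$. Elementary, complete and Schur symmetric polynomials are denoted by $e_j$, $h_j$ and $s_{\la}$.

The {\it Verlinde category} $\Ver$ is the quotient of the category of tilting $SL_2$-modules by the morphisms $f:A\to B$ such that $\tr(ff')=0$ for all $f':B\to A$. For $1\leq j\leq p-1$, let $L_j$ be the image in $\Ver$ of the $j$-dimensional module $S^{j-1}K^2$. Put $q=\exp(\pi\sqrt{-1}/p)$.

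\section{Auxiliary results}

The first two lemmas collect known facts.

\begin{lemma}\label{lemma1}
1. The characters of the indecomposable objects of $\cT$ form a basis of $\cR$.

2. If $A\in\cT$ is indecomposable, then $\ch A$ is homogeneous, and all monomials of $\ch A\cdot\prod_{a<b}(z_a-z_b)$ have the same multiset of exponents modulo $p$.

3. The contravariant duality defined by transposition of matrices sends every object of $\cT$ to an isomorphic one.

4. Let $\la$ be a partition of $m$ with no hook length divisible by $p$. A primitive idempotent of the corresponding block of $KS_m$ cuts out of $V^{\ot m}$ a module $V_{\la}$ with character $s_{\la}$.

5. For all $l$ and $m$ the map $KS_m\to\End_{GL_l}((K^l)^{\ot m})$ is surjective. Its kernel is zero for $m\leq l$ and is generated by $\Alt_{l+1}$ for $m>l$.
\end{lemma}
\begin{proof}
For items 1 and 3 see~\cite{Jan}, Chapter E. Item 2 is the linkage principle (\cite{Jan}, II.6) together with Weyl's character formula. In item 4 the block has defect zero, so the idempotent lifts to a primitive idempotent in characteristic zero. For item 5 see~\cite{DP}.
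\end{proof}

\begin{lemma}\label{lemma2}
1. The category $\Ver$ is semisimple. Its simple objects are $L_1=\one,L_2,\ldots,L_{p-1}$, and they are self-dual. The object $\Pi=L_{p-1}$ is an odd line, that is, $\one$ and $\Pi$ generate the category of vector superspaces. We have $\Pi\ot L_j\cong L_{p-j}$, and $L_i\ot L_i\cong L_1\oplus L_3\oplus\cdots\oplus L_{2i-1}$ for $i\leq k$.

2. The value at $q$ of the character of a tilting $SL_2$-module depends only on its image $Y$ in $\Ver$. This value $\FP Y$ is additive and multiplicative, and $\FP L_j\geq1$.

3. The object $S^{p-j}L_j$ is invertible, and the product $S^{p-j-1}L_j\ot L_j\to S^{p-j}L_j$ is a perfect pairing. If $j\geq2$, then $S^mL_j=0$ for $m>p-j$.

4. Let $Y=L_{j_1}\oplus\cdots\oplus L_{j_t}$. Then $\Sym_m$ is non-zero on $Y^{\ot m}$ if and only if $m\leq\sum_a(p-j_a)$. For large $m$, $\Alt_m$ is zero on $Y^{\ot m}$.
\end{lemma}
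\begin{proof}
For items 1 and 2 see~\cite{Ost},~\cite{EOV}. Item 3 follows from the isomorphism $S^mL_j\cong\Pi^{\ot m}\ot\Lambda^mL_{p-j}$, valid for $m<p$.

The restriction of $\Sym_m$ to $\bigotimes_aL_{j_a}^{\ot m_a}$ is $\bigotimes_a\Sym_{m_a}$ followed by a monomorphism, and the same holds for $\Alt_m$. This reduces item 4 to $Y=L_j$. In that case it follows from item 3, from $p!=0$, and from the vanishing of $\Alt_{j+1}$ on a $j$-dimensional space.
\end{proof}

Let $\cD$ be the quotient of $\cT$ by the tensor ideal of morphisms generated by $\Sym_{p+1}\in\End(V^{\ot(p+1)})$. Let $\cD^{+}=\LA V\RA\subset\cD$. Since $V^*\ot\det\cong\Lambda^{p-1}V$ and $V\ot\det^{-1}\cong\Lambda^{p-1}V^*$, the objects of $\cD^{+}$ are the summands of direct sums of non-empty tensor products of $V$ and $V^*$. Any other indecomposable object is a power of $\det$.

By item 5 of Lemma~\ref{lemma1}, morphisms between tensor products of $V$ and $V^*$ are spanned by {\it diagrams}, that is, by compositions of permutations, evaluations and coevaluations.

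\begin{lemma}\label{lemma3}
1. The algebra $\End_{\cD}(V^{\ot m})$ equals $KS_m$ for $m\leq p$ and equals $KS_m/(\Alt_{p+1},\Sym_{p+1})$ for $m>p$.

2. There is an involutive autoequivalence $\omega$ of $\cD^{+}$ which preserves tensor products, fixes $V$ and $V^*$, and sends $\si\in S_m$ to $\sgn(\si)\si$.
\end{lemma}
\begin{proof}
1. Put $f=\Sym_{p+1}$. The ideal is spanned by the morphisms which factor through some $f\ot W$. Since $f$ factors through $f\ot V\ot V^*$, we may take $W$ to be a tensor product of copies of $V$ and $V^*$. Thus in $\End(V^{\ot m})$ the ideal is spanned by diagrams with one inserted copy of $f$. If an output of $f$ is joined to an input of $f$, the diagram is zero, because the partial trace of $f$ is $(\dim V+p)\Sym_p=0$. Otherwise the diagram is a multiple of $\si f\si'$ with $\si,\si'\in S_m$.

2. Diagrams, with closed loops set to zero, form the free symmetric monoidal category on a dualizable object of dimension zero (see~\cite{Del}, \S10). By item 1, its quotient by $\Alt_{p+1}$ and $\Sym_{p+1}$ is the full subcategory of $\cD$ on the tensor products of $V$ and $V^*$. Multiply the symmetry of this subcategory by $(-1)^{ab}$ on objects of degrees $a$ and $b$. The dimension of $V$ remains zero, so the universal property gives a monoidal functor sending $\si$ to $\sgn(\si)\si$. This functor interchanges $\Alt_{p+1}$ and $\Sym_{p+1}$, and so it descends to the quotient. Its square is the identity. It remains to extend it to direct sums and summands.
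\end{proof}

Under the isomorphism $\End(V^{\ot(m+1)})\cong\Hom(\fg^{\ot m},\fg)$, permutations correspond to the multilinear {\it trace monomials} $\tr(w_1)\cdots\tr(w_s)w_0$ in $x_1,\ldots,x_m$. Here $w_0,\ldots,w_s$ are words, one for each cycle, and only $w_0$ may be empty.

\begin{lemma}\label{lemma4}
For $m\geq1$ there is a linear map $\nu:\Hom_{\cD}(\fg^{\ot m},\fg)\to N_{p,m}(1^m)$ which sends every word to itself and sends every trace monomial with $s>0$ to zero.
\end{lemma}
\begin{proof}
Define $\nu$ on $KS_{m+1}$ by this rule. By Lemma~\ref{lemma3} it suffices to check that $\nu$ annihilates the sum and the signed sum over any coset $\si S_I$, where $|I|=p+1$. Words correspond to $(m+1)$-cycles. If the coset contains such a cycle, cut it at the points of $I$ into $p+1$ arcs. The $(m+1)$-cycles of the coset are exactly the $p!$ cyclic arrangements of these arcs, and they all have the same sign. So both sums are sent to $\pm uT_p(w_1,\ldots,w_p)v=0$.
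\end{proof}

\section{The splitting method}

For $1\leq i\leq k$, let $SL_2$ act on $V$ as on $S^{i-1}K^2\oplus S^{p-i-1}K^2$. Objects of $\cT$ restrict to tilting $SL_2$-modules, so we obtain a symmetric monoidal functor $\cT\to\Ver$. By item 4 of Lemma~\ref{lemma2} it annihilates $\Sym_{p+1}$. Hence it defines a functor
$$F_i:\cD\to\Ver,\qquad F_i(V)=L_i\oplus L_{p-i}.$$
This section is devoted to the following statement.

\begin{prop}\label{prop1}
Let $g:A\to W$ be a morphism of $\cD$, where $W\in\cD^{+}$. If $F_i(g)$ is an epimorphism for all $1\leq i\leq k$, then $g$ is a split epimorphism. Dually, a morphism $W\to A$ is a split monomorphism if all the $F_i$ send it to monomorphisms.
\end{prop}

The torus which multiplies the two summands of $V$ by scalars $u$ and $v$ commutes with $SL_2$. Therefore $F_i(A)$ is graded by {\it weights} $\mu\in\mathbb{Z}^2$, and the morphisms $F_i(f)$ preserve weights. Put
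$$\chi_i(A)=\sum_{\mu}\FP(F_i(A)_{\mu})\,u^{\mu_1}v^{\mu_2}.$$
This function of $A$ is additive and multiplicative.

Consider the autoequivalences $\Phi=\det\ot(-)$ and $\Psi=\omega\Phi\omega$ of $\cD^{+}$. If $\ga$ is any product of $\Phi^{\pm1}$ and $\Psi^{\pm1}$, then
\begin{equation}\label{eq1}
\ga(A\ot B)\cong\ga(A)\ot B\cong A\ot\ga(B)\qquad(A,B\in\cD^{+}).
\end{equation}
For $1\leq j\leq p-1$ the partition $(j+1,1^{p-1})$ has no hook length divisible by $p$, and comparison of characters gives $\Phi(S^jV)\cong V_{(j+1,1^{p-1})}$. Moreover, $\Phi(V^*)\cong\Lambda^{p-1}V$. Since $\omega$ transposes partitions, we get
\begin{equation}\label{eq2}
\Psi(\Lambda^jV)\cong V_{(p,1^j)},\qquad \Psi(V^*)\cong S^{p-1}V.
\end{equation}

Let $\cR'$ be the quotient of $\cR[\psi^{\pm1}]$ by the relations $\psi e_j=s_{(p,1^j)}$, where $1\leq j\leq p-1$. In $\cR'[t]$ we have
\begin{equation}\label{eq3}
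\Bigl(\sum_{a=0}^{p}(-1)^ae_at^a\Bigr)\Bigl(\sum_{b=0}^{p-1}h_bt^b+\psi t^p\Bigr)=1+(\psi-h_p)t^p-e_p\psi\,t^{2p}.
\end{equation}
Indeed, in degrees up to $p$ this is the usual relation between the $e_a$ and the $h_b$. By Pieri's formula $e_ah_b=s_{(b,1^a)}+s_{(b+1,1^{a-1})}$, the coefficient of $t^{p+j}$ for $1\leq j\leq p-1$ telescopes to $(-1)^j(\psi e_j-s_{(p,1^j)})$.

\begin{lemma}\label{lemma5}
1. There are finitely many objects $A_l$ such that every indecomposable object of $\cD^{+}$ has the form $\Phi^a\Psi^b(A_l)$ with $a,b\in\mathbb{Z}$.

2. There is an integer $c$ with the following property for all $i$. If $A\in\cD^{+}$ is indecomposable, then $\FP F_i(A)\leq c$, and any given weight occurs in $F_i(A)$ for at most $c$ isomorphism classes of such $A$.
\end{lemma}
\begin{proof}
1. We first show that $\cR'$ is a finite module over $\cR_0=\mathbb{C}[e_p^{\pm1},\psi^{\pm1}]$. Take a homomorphism from $\cR'$ to an algebraically closed field, and a valuation of this field which is non-negative on $\cR_0$. The images of the $e_a$ are the elementary symmetric functions of some elements $z_1,\ldots,z_p$. By~(\ref{eq3}), every $z_a^p$ is a root of one and the same monic quadratic polynomial, whose constant term is a unit. Hence all the $z_a$ have valuation $\pm\varrho$ for a single $\varrho$. Their product is a unit and $p$ is odd, so $\varrho=0$. By the valuative criterion, the $e_a$ are integral over $\cR_0$ modulo every prime ideal of the Noetherian ring $\cR'$. This proves the claim.

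Let $\mathcal{M}$ be the complex vector space whose basis is the set of classes of indecomposable objects of $\cD^{+}$. It is a subquotient of the $\cR$-module $\cR$, so $e_1\mathcal{M}$ is a finitely generated $\cR$-module. By~(\ref{eq1}), $\Psi(W\ot V\ot A)\cong W\ot V\ot\Psi(A)$ for $W\in\cT$ and $A\in\cD^{+}$. Thus $\Psi$ acts on $e_1\mathcal{M}$ as an invertible $\cR$-linear operator $\psi$. By~(\ref{eq1}) and~(\ref{eq2}), this makes $e_1\mathcal{M}$ an $\cR'$-module. Hence it is generated over $\cR_0$ by finitely many elements. Let $A_l$ be the indecomposable objects occurring in these elements. Every indecomposable object of $\cD^{+}$ is a summand of some $V\ot A$ with $A\in\cD^{+}$, and therefore it has the required form.

2. We have $\chi_i(\Phi A)=u^iv^{p-i}\chi_i(A)$. By item 3 of Lemma~\ref{lemma2},
$$F_i(S^{p-1}V)=(S^{p-i-1}L_i\ot S^iL_{p-i})\oplus(S^{p-i}L_i\ot S^{i-1}L_{p-i}),$$
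whence $\chi_i(S^{p-1}V)=u^{p-i}v^i\chi_i(V^*)$. Since $\Psi(A)\ot V^*\cong A\ot S^{p-1}V$, we get $\chi_i(\Psi A)=u^{p-i}v^i\chi_i(A)$. The vectors $(i,p-i)$ and $(p-i,i)$ are linearly independent, so item 1 concludes the proof.
\end{proof}

\begin{lemma}\label{lemma6}
For every indecomposable $B\in\cD^{+}$ there is $i$, $1\leq i\leq k$, such that for all $W\in\cD$
$$F_i(W)\neq0\quad\Longleftrightarrow\quad B\in\LA W\RA.$$
\end{lemma}
\begin{proof}
Let $\Sigma$ be a set of $p$ distinct complex roots of $z^{2p}=1$, of which $j$ satisfy $z^p=1$. We call $\min\{j,p-j\}$ the {\it type} of $\Sigma$. The lemma will follow from two statements.

1. {\it There is a set $\Sigma$ of non-zero type such that $\ch W(\Sigma)\geq0$ for all $W\in\cT$, and the inequality is strict if and only if $B\in\LA W\RA$ in $\cD$.}

Proof. Let $\mathcal{C}$ be the set of classes of indecomposable objects $A$ with $\LA A\RA=\LA B\RA$. It is stable under $\Phi^{\pm1}$ and $\Psi^{\pm1}$, since $\ga(A)\mid A\ot\ga(A^*\ot A)$ by~(\ref{eq1}). By Lemma~\ref{lemma5} it consists of finitely many orbits. For $W\in\cT$ define a matrix $m(W)$, indexed by these orbits, as follows. Its entry for the orbits of $A$ and $A'$ is the number of indecomposable summands of $W\ot A$ lying in the orbit of $A'$. This is well defined by~(\ref{eq1}), and $m(\det)=1$. If a summand of $W\ot A$ is not in $\mathcal{C}$, then none of its tensor multiples has a summand in $\mathcal{C}$. Hence $m(W\ot W')=m(W)m(W')$.

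If $m(W)\neq0$, then $B\in\LA W\RA$. The converse holds because $m(B)\neq0$, which follows from $B\mid B\ot B^*\ot B$.

The matrices $m(W)$ commute and are non-negative. By the definition of $\mathcal{C}$, one of them has only positive entries. Its Perron--Frobenius eigenvector is a positive common eigenvector. The eigenvalues define a homomorphism $\chi:\cR\to\mathbb{C}$ such that $\chi(W)\geq0$, and $\chi(W)>0$ if and only if $B\in\LA W\RA$. This homomorphism is evaluation at some point $(z_1,\ldots,z_p)$.

By~(\ref{eq1}) and~(\ref{eq2}), $\chi(e_j)=\chi(s_{(p,1^j)})$ for $1\leq j\leq p-1$, and $\chi(e_p)=1$. So $\chi$ extends to $\cR'$ by $\psi\mapsto1$. By~(\ref{eq3}), $\prod_a(z-z_a)$ divides $z^{2p}+bz^p-1$, where $b=1-\chi(h_p)$ is real. The latter polynomial equals $(z^p-\varrho)(z^p+\varrho^{-1})$ for some $\varrho>0$. Since $\prod z_a=1$ and $p$ is odd, we have $\varrho=1$. Thus the $z_a$ are distinct roots of $z^{2p}=1$. Their sum $\chi(V)$ is positive, so their type is not zero.

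2. {\it Let an ideal $I\subset\cR$ be spanned by characters of indecomposable objects. If $I$ vanishes at $\Sigma$, then it vanishes at all sets of the same type.}

Proof. By homogeneity, $I$ vanishes at $-\Sigma$. It remains to show that one element of $\Sigma$ may be multiplied by $\eta$, where $\eta^p=1$ and $\eta\neq1$, provided the elements stay distinct. Let $\Sigma^a$ be obtained from $\Sigma$ by multiplying its $a$-th element by $\eta$, and put $\vartheta=\prod_{a<b}(z_a-z_b)$. By item 2 of Lemma~\ref{lemma1}, the space $I\vartheta$ is spanned by eigenvectors of the operator $f\mapsto\sum_af(z_1,\ldots,\eta z_a,\ldots,z_p)$. Hence
$$\sum_af(\Sigma^a)\,\vartheta(\Sigma^a)=0\quad\mbox{for all } f\in I.$$
The sets $\Sigma^a$ with $\vartheta(\Sigma^a)\neq0$ are pairwise distinct, so elements of $\cR$ separate them. Since $I$ is an ideal, it vanishes at each of them.

Now let $i$ be the type of the set $\Sigma$ from item 1. By item 2 of Lemma~\ref{lemma2}, $\FP F_i(W)$ is the value of $\ch W$ at
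$$\{q^{i-1},q^{i-3},\ldots,q^{1-i}\}\cup\{q^{p-i-1},q^{p-i-3},\ldots,q^{1-p+i}\}.$$
This set also has type $i$. Apply item 2 to the ideal spanned by the $\ch W$ with $B\notin\LA W\RA$, and then to the ideal spanned by the $\ch W$ with $F_i(W)=0$. This gives the two implications.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop1}]
The second assertion is dual to the first. Let $B$ be an indecomposable summand of $W$. We have to show that $[A]_B\to[W]_B$ is surjective. Take $i$ from Lemma~\ref{lemma6}. We work in the quotient $\cD_i$ of $\cD$ by all morphisms annihilated by $F_i$. An indecomposable object either becomes zero in $\cD_i$, or stays indecomposable and keeps its multiplicity spaces. Note that $F_i(B)\neq0$.

1. {\it A composition of $c^4$ radical morphisms between objects of $\cD^{+}$ is zero in $\cD_i$.}

Proof. We may assume that the objects are indecomposable. If the composition is not annihilated by $F_i$, then all of them have a common weight. Let $Z$ be the direct sum of the indecomposable objects of $\cD^{+}$ which have this weight, each taken once. By Lemma~\ref{lemma5}, $\FP F_i(Z)\leq c^2$. Hence $\dim\End_{\cD_i}(Z)\leq c^4$, and the $c^4$-th power of the radical of this algebra is zero.

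2. {\it If $f:Y\to\one$ is non-zero and $Z\in\LA B\RA$, then every $f':Z\to\one$ factors through $f$.}

Proof. The morphism $f^{\ot m}\ot V$ is non-zero for all $m$, since tensor products of non-zero morphisms of $\Ver$ are non-zero. It is the composition of the morphisms $f\ot Y^{\ot j}\ot V$, where $0\leq j<m$. By item 1, there is an indecomposable $Z_0\neq0$ such that $f\ot Z_0$ is not radical, and so is a split epimorphism. Then $f\ot Z$ is a split epimorphism for all $Z\in\LA Z_0\RA$, and $\LA Z_0\RA\supset\LA B\RA$ by Lemma~\ref{lemma6}. If $s$ is a section of $f\ot Z$, then $f'=f\circ(Y\ot f')\circ s$.

3. {\it There is an indecomposable $P$ such that $\Hom(Z,\one)\cong[Z]_P^*$ and $\Hom(\one,Z)\cong[Z]_P$, naturally in $Z\in\LA B\RA$.}

Proof. The evaluation $B^*\ot B\to\one$ is non-zero. Let $\varepsilon:P\to\one$ be a non-zero restriction of it to an indecomposable summand. Suppose that $Z\in\LA B\RA$ is indecomposable and $f:Z\to\one$ is non-zero. By item 2, $f$ and $\varepsilon$ factor through each other. The resulting endomorphism of $P$ fixes $\varepsilon$, so it is not nilpotent and hence is invertible. Thus $Z\cong P$.

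Item 2 also shows that $\Hom(P,\one)$ is a simple module over the local algebra $\End(P)$. So it is spanned by $\varepsilon$ and annihilated by the radical. Therefore composition with $\varepsilon$ gives the first isomorphism.

Choose a non-degenerate symmetric form on $V$ which is contravariant for $SL_2$. The image of $SL_2$ is stable under the corresponding transposition. Hence the duality from item 3 of Lemma~\ref{lemma1} preserves the condition $F_i(f)=0$ and descends to $\cD_i$. It turns the first isomorphism into the second.

To finish the proof, consider $g\ot B^*:A\ot B^*\to W\ot B^*$. Both objects lie in $\LA B\RA$. The functor $F_i$ is faithful on $\cD_i$ and sends this morphism to an epimorphism. Hence $\Hom(W\ot B^*,\one)\to\Hom(A\ot B^*,\one)$ is injective. By item 3, the map $\Hom(\one,A\ot B^*)\to\Hom(\one,W\ot B^*)$ is surjective. That is, $\Hom(B,A)\to\Hom(B,W)$ is surjective in $\cD_i$, and so is $[A]_B\to[W]_B$.
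\end{proof}

\section{Isotropic vectors}\label{section5}

In this section we work with multigraded commutative algebras in $\Ver$. Let $J$ be a non-empty subset of $\{2,\ldots,p-1\}$, and put
$$E=\bigoplus_{j\in J}L_j\ot K^2,\qquad \al=\sum_{j\in J}(p-j).$$
Assume that $E$ carries a non-degenerate symmetric bilinear form. It induces a non-degenerate symmetric or skew-symmetric form on each multiplicity space $K^2$. We choose a basis of two isotropic vectors in each of these spaces.

Let $x_1,x_2,\ldots$ be generic vectors of $E$. This means that $x_a$ is the canonical morphism $\one\to S(E^*\oplus E^*\oplus\cdots)\ot E$ given by the $a$-th copy of $E^*$. Put
$$\cA=S(E^*\oplus E^*\oplus\cdots)\big/\bigl((x_a,x_b)\mid a,b\geq1\bigr).$$
Renaming or identifying the vectors $x_a$ defines endomorphisms of $\cA$. By item 3 of Lemma~\ref{lemma2}, a component of $\cA$ is zero if its degree in some $x_a$ exceeds $2\al$. We will show that, in the presence of many vectors of degree at least $\al$, orthogonality halves this bound.

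\begin{prop}\label{prop2}
There is $M$ such that $\cA(\De)=0$ whenever one entry of $\De$ is greater than $\al$ and $M$ other entries are at least $\al$.
\end{prop}

A generic vector $x$ has {\it coordinates} $u_j(x),v_j(x):L_j\to\cA$ with respect to the chosen bases. Put
$$\rho_j(x,y)=u_j(x)v_j(y)-v_j(x)u_j(y):\ L_j\ot L_j\to\cA.$$

\begin{lemma}\label{lemma7}
The ideal $\fn\subset\cA$ generated by the images of all $\rho_j(x_a,x_b)$, where $j\in J$ and $a,b\geq1$, is nilpotent.
\end{lemma}
\begin{proof}
A morphism into $\cA(1^s)$ will be called multilinear. For multilinear $f$ and $f'$, let $f*f'$ be their product after the variables of $f'$ have been shifted to follow those of $f$. Fix $j$ and put $\rho=\rho_j(x_1,x_2)$. Since variables can be identified, it suffices to prove that some $*$-power of $\rho$ is zero. Assume the contrary.

Consider the ideals which are generated by images of multilinear morphisms, are stable under permutations of the variables, and contain no $*$-power of $\rho$. Let $\cA'$ be the quotient of $\cA$ by a maximal such ideal. In $\cA'$,
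\begin{equation}\label{eq4}
f*f'=0\quad\mbox{implies}\quad f=0\ \mbox{ or }\ f'=0.
\end{equation}
Indeed, if $f\neq0$, then some $\rho^{*s}$ lies in the ideal generated by the renamings of $f$. By homogeneity, only the variables of $\rho^{*s}$ are needed for this. If likewise $\rho^{*s'}$ lies in the ideal generated by the renamings of $f'$, then $\rho^{*(s+s')}$ lies in the ideal generated by the renamings of $f*f'$. So $f*f'\neq0$.

Let $m\geq1$ be the largest number for which
$$\xi=\Alt_m(x_1\ot\cdots\ot x_m):\ \one\to\cA'\ot E^{\ot m}$$
is non-zero. It exists by item 4 of Lemma~\ref{lemma2}. The tensor $x_1\ot\cdots\ot x_{2m}$ is annihilated by the two-sided ideal of $KS_{2m}$ generated by $\Alt_{m+1}$. Let $\si\in S_{2m}$ interchange the two blocks of length $m$. The element $(1-\si)(\Alt_m\ot\Alt_m)$ acts as zero on $(K^m)^{\ot2m}$, so it belongs to this ideal by item 5 of Lemma~\ref{lemma1}. Therefore $\xi*\xi$ is invariant under $\si$, and $\xi^{*s}$ is invariant under all permutations of the $s$ factors $E^{\ot m}$.

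For $l\geq2$ the object $L_l^{\ot p}$ has no $S_p$-invariants, as $S^pL_l=0$ and $L_l$ is self-dual. So the component of $\xi$ along any summand $L_l$ of $E^{\ot m}$ with $l\geq2$ has zero $p$-th $*$-power. By~(\ref{eq4}) this component is zero. Thus
$$\xi=\sum_a\pi_a\ot\xi_a,$$
where the $\xi_a$ form a basis of $\Hom(\one,E^{\ot m})$ and $\pi_a:\one\to\cA'(1^m)$. Invariance of $\xi*\xi$ means that $\pi_a*\pi_b=\pi_b*\pi_a$. Hence, under $*$, the $\pi_a$ generate a graded commutative $K$-algebra $Z$. It is a domain by~(\ref{eq4}). Let $K'$ be its field of fractions. From now on we extend scalars in $\Ver$ to $K'$, and regard $\xi$ as a non-zero antisymmetric morphism $\one\to E^{\ot m}$ over $K'$.

For $s=1,2$ consider the map $(E^*)^{\ot s}\ot Z\to\cA'$ given by the $*$-product. Its kernel is a graded $Z$-submodule. Let $H_s\subset(E^*)^{\ot s}$ be the subobject over $K'$ spanned by this kernel. Then $H_2\supset H_1\ot E^*+E^*\ot H_1$. Let $Y\subset E$ be the annihilator of $H_1$. By construction, a relation in $\cA'$ which is linear in $x_1$ and has coefficients in $Z$ holds on $Y$.

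We claim that $Y$ is isotropic. Let $Y'\subset E$ be the least subobject such that $\xi$ takes values in $Y'\ot E^{\ot(m-1)}$. By antisymmetry, $\xi$ takes values in $(Y')^{\ot m}$. The relation $\Alt_{m+1}(x_1\ot\cdots\ot x_{m+1})=0$ says that the alternating sum of the $m+1$ insertions of $x_1$ into $\xi$ is zero. Project the first tensor factor to $E/Y'$. Only the insertion at the first place survives, so $Y\subset Y'$. The relations $(x_1,x_a)=0$ say that the pairing of $x_1$ with the first factor of $\xi$ is zero, so $Y$ is orthogonal to $Y'$. The claim follows.

Consequently, $L_j$ occurs in $Y$ at most once. On $Y$ the coordinates $u_j$ and $v_j$ are then proportional, and $\rho$ vanishes on $Y\ot Y$. Hence the image of $\rho$ in $E^*\ot E^*$ lies in $H_2$. This means that $\rho*z=0$ for some non-zero homogeneous $z\in Z$. By~(\ref{eq4}), $\rho=0$ in $\cA'$; a contradiction.
\end{proof}

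\begin{proof}[Proof of Proposition~\ref{prop2}]
The letters $x,y,z$ stand for vectors among the $x_a$. Let $\fm_x$ be the ideal generated by the coordinates of $x$.

Let $\theta$ be a choice of one of the coordinates $u_j,v_j$ for every $j\in J$. It determines a decomposition $E=U\oplus U^*$ into isotropic subobjects, where the chosen coordinates are those of $U$. Write $x=(x^+,x^-)$ accordingly. By item 3 of Lemma~\ref{lemma2}, the object $S^{\al}U^*$ is invertible, $S^{\al+1}U^*=0$, and the pairing $S^{\al-1}U^*\ot U^*\to S^{\al}U^*$ is perfect. Let $\de(x):S^{\al}U^*\to\cA$ be the product of $\al$ coordinates of $x^+$. Let $\fd_{\theta}$ be the ideal generated by the images of all $\de(x_a)$, and put $\fd=\sum_{\theta}\fd_{\theta}$.

1. {\it A power of $\fd$ annihilates $\fm_x^{\al+1}$.}

Proof. Fix $\theta$. We have $\de(y)y^+=0$. Partial linearization gives
$$\de(y)x^++\de'(y,x)y^+=0,$$
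where $\de'(y,x)$ is linear in $x^+$. So the vector $\widetilde{x}=\de(y)x+\de'(y,x)y$ satisfies $\widetilde{x}^+=0$. It is orthogonal to $z$, hence the pairing of $\widetilde{x}^-$ with $z^+$ is zero. Multiply this relation by the products of $\al-1$ coordinates of $z^+$. The perfect pairing above gives $\de(z)\widetilde{x}^-=0$. Therefore
$$\de(z)\de(y)\,x=-\de(z)\de'(y,x)\,y.$$
Thus $\fd_{\theta}^2\fm_x$ lies in the ideal generated by the coordinates of $x^+$. The $(\al+1)$-th power of the latter ideal is zero, so $\fd_{\theta}^{2\al+2}\fm_x^{\al+1}=0$. There are finitely many $\theta$, and the statement follows.

2. {\it For distinct $y$ and $z$ we have $\fm_y^{\al}\fm_z^{\al}\subset\fd+\fn$.}

Proof. Work modulo $\fn$. In a product of coordinates with index $j$, the symbols $u_j$ and $v_j$ can then be permuted arbitrarily, while their arguments stay in place. In particular, a product of $s$ coordinates of $y$ with index $j$ factors through $S^sL_j$, and is zero for $s>p-j$. The same holds for $z$. So a non-zero product of degree $\al$ in each of $y$ and $z$ contains, for every $j$, exactly $p-j$ coordinates of $y$ and $p-j$ coordinates of $z$ with index $j$. One of the symbols $u_j,v_j$ occurs among them at least $p-j$ times. Move these occurrences to $y$. When this is done for all $j$, the product lies in some $\fd_{\theta}$.

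By item 1 and Lemma~\ref{lemma7}, $(\fd+\fn)^s\fm_x^{\al+1}=0$ for some $s$. By item 2, we may take $M=2s$.
\end{proof}

\section{The upper bound}

\begin{theo}\label{theo1}
There is $M$, depending only on $p$, such that a word $w$ is zero in $N_{p,d}$ in each of the following cases.

1. Some letter occurs in $w$ more than $(p-1)^2$ times.

2. Some letter occurs in $w$ more than $p(p-1)/2$ times, and $M$ other letters occur at least $p(p-1)/2$ times each.
\end{theo}
\begin{proof}
Let $w$ have degree $m$ and multidegree $\De$. Label the factors of $\fg^{\ot m}$ by the consecutive letters of $w$. Consider the following morphisms of $\cD$ with source $\fg^{\ot m}$:

($a$) $1-\si$, where $\si\in S_m$ preserves the labels;

($b$) the trace of one factor, and the trace of the product of two factors;

($c$) the product of $p$ factors with the same label.

\noindent In ($b$) and ($c$) the remaining factors are left unchanged. Denote these morphisms by $g_l:\fg^{\ot m}\to\fg^{\ot m_l}$, and let $g$ be the morphism with components $g_l$. We will show that every $F_i(g)$ is a monomorphism.

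Fix $i$. Let $x_1,\ldots,x_d$ be generic elements of the algebra $F_i(\fg)$. Let $\mathcal{O}$ be the quotient of $S((F_i(\fg)^*)^{\oplus d})$ by the ideal generated by all $\tr(x_a)$, all $\tr(x_ax_b)$, and the coordinates of all $x_a^p$. The cokernel of $F_i(g)^*$ is $\mathcal{O}(\De)$. Indeed, the morphisms ($a$) give the component of the symmetric algebra, and ($b$), ($c$) give the component of the ideal.

Since $F_i(V)\cong L_i\ot(\one\oplus\Pi)$, Lemma~\ref{lemma2} gives
$$F_i(\fg)\cong\bigoplus_{s=1}^{i}(L_{2s-1}\oplus L_{p-2s+1})\ot K^2=(\one\ot K^2)\oplus E.$$
The $2i$ simple objects in this sum are distinct. Thus $E$, endowed with the trace form, is as in Section~\ref{section5}, and
$$\al=ip-(p-1)\leq\be-(p-1).$$
The summand $\one\ot K^2$ is spanned by the projectors onto $L_i$ and $L_{p-i}$, whose traces are $i$ and $-i$. So the relation $\tr(x_a)=0$ means that $x_a=t_a\cdot1+x_a'$, where $t_a$ is a scalar coordinate and $x'_a$ is a generic vector of $E$. As $\tr(1)=0$, we have $\tr(x_ax_b)=(x_a',x_b')$. The coordinate of $x_a^p$ along either projector is a monic polynomial of degree $p$ in $t_a$. Hence $\mathcal{O}$ is generated, as a module over $\cA$, by the monomials in $t_1,\ldots,t_d$ with all exponents at most $p-1$.

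In case 1 we get $\mathcal{O}(\De)=0$, since $2\al+p-1\leq(p-1)^2$. In case 2 we get $\mathcal{O}(\De)=0$ by Proposition~\ref{prop2}, if $M$ is the largest of the constants for $i=1,\ldots,k$. So all $F_i(g)$ are monomorphisms.

By Proposition~\ref{prop1}, $g$ is a split monomorphism. Therefore the multiplication $\fg^{\ot m}\to\fg$ is equal in $\cD$ to a sum $\sum_lf_lg_l$, where each $f_l:\fg^{\ot m_l}\to\fg$ is a linear combination of trace monomials. Apply the map $\nu$ of Lemma~\ref{lemma4} and replace each variable by its label. The multiplication is sent to $w$. A term of type ($a$) is sent to zero because $\si$ preserves the labels. In a term of type ($b$) every monomial contains a trace. In a term of type ($c$) every monomial contains a trace or becomes a word with a subword $x_a^p$. Hence $w=0$.
\end{proof}

\section{The lower bound}

\begin{theo}\label{theo2}
There is $r$, depending only on $p$, such that for every $d\geq1$ the algebra $N_{p,d+r}$ contains a non-zero word of multidegree $\be^d1^r$, where $\be=p(p-1)/2$.
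\end{theo}

For an object $Y$ of $\Ver$, denote the algebra $Y\ot Y^*$ by $\underline{\End}(Y)$. Then $F_k(\fg)=\underline{\End}(L_k)\ot M_{1|1}$, where $M_{1|1}=\underline{\End}(\one\oplus\Pi)$ is the superalgebra of $2\times2$ matrices. Let $\kappa=E_{12}+E_{21}\in M_{1|1}$. This element is odd and $\kappa^2=1$. Consider the subalgebra
$$\fq=\underline{\End}(L_k)\ot K[\kappa]\subset F_k(\fg).$$

\begin{lemma}\label{lemma8}
1. The trace vanishes on $\fq$, and all multilinear identities of the algebras $N_{p,d}$ hold in $\fq$.

2. The image $\Omega$ of $\Sym_{\be}$ in $\fq^{\ot\be}$ is non-zero. There is a weight $\mu$ such that $\Omega$ has non-zero projections to the components of weights $\mu$ and $-\mu$ of $F_k(\fg^{\ot\be})$.

3. The morphism $\fq^{\ot(r+1)}\to\fq\ot(\fq^*)^{\ot r}$, which sends $a_0\ot\cdots\ot a_r$ to the map $(y_1,\ldots,y_r)\mapsto a_0y_1a_1\cdots y_ra_r$, is an isomorphism.
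\end{lemma}
\begin{proof}
1. The supertraces of $1$ and $\kappa$ are zero, so the trace vanishes on $\fq$. The relation $\Alt_{p+1}=0$ expresses $T_p$ through trace monomials which contain a trace. Hence $T_p=0$ on $\fq$.

2. By item 1 of Lemma~\ref{lemma2}, $\fq\cong L_1\oplus L_2\oplus\cdots\oplus L_{p-1}$. Since $\sum_j(p-j)=\be$, item 4 of that lemma shows that $\Omega\neq0$. The automorphism of $M_{1|1}$ which interchanges $E_{11}$ with $E_{22}$ and $E_{12}$ with $E_{21}$ acts identically on $\fq$ and changes the sign of every weight. So any weight in which $\Omega$ has a non-zero projection can be taken as $\mu$.

3. For $r=1$ the statement holds for $\underline{\End}(L_k)$ by duality. It holds for $K[\kappa]$ because $p\neq2$: the operators of left and right multiplication by $\kappa$, taken with the sign rule, generate $M_{1|1}$. Hence it holds for the tensor product $\fq$. The general case follows by induction on $r$.
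\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo2}]
Consider the indecomposable objects $A$ of $\cD$ which are summands of positive tensor powers of $\fg$ and for which $F_k(A)$ contains the weight $0$ or $\mu$. By Lemma~\ref{lemma5} there are finitely many of them. Since $\fg\mid\fg\ot\fg$, all of them are summands of $\fg^{\ot(r+1)}$ for a single $r$.

Let $m=\be d$. Projecting the factors of $\Omega^{\ot d}\subset F_k(\fg^{\ot m})$ alternately to the weights $\mu$ and $-\mu$, we see that $\Omega^{\ot d}$ has a non-zero projection to the weight $0$ or $\mu$. Decompose $\fg^{\ot m}$ into indecomposable summands. Then $\Omega^{\ot d}$ has a non-zero projection to $F_k(A)$ for a summand $A$ from our finite list. Hence there is a morphism $f:\fg^{\ot m}\to\fg^{\ot(r+1)}$ such that $F_k(f)$ is non-zero on $\Omega^{\ot d}$. By linearity we may assume that $f$ is a diagram.

Up to a permutation of the factors $V$ of its target, a diagram is a product of traces multiplied by $w_0\ot\cdots\ot w_r$, where the $w_l$ are possibly empty words. By item 1 of Lemma~\ref{lemma8}, no traces occur in $f$. Thus $w_0\ot\cdots\ot w_r$ defines a non-zero morphism $\Omega^{\ot d}\to\fq^{\ot(r+1)}$. By item 3 of Lemma~\ref{lemma8}, the multilinear word
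$$w'=w_0y_1w_1\cdots y_rw_r,$$
where $y_1,\ldots,y_r$ are new letters, is non-zero on $\Omega^{\ot d}\ot\fq^{\ot r}$.

In $w'$, replace the $\be$ letters belonging to the $a$-th factor $\Omega$ by one letter $x_a$, for $a=1,\ldots,d$. We obtain a word $w$ of multidegree $\be^d1^r$. Its complete linearization is $w'$ composed with $\Sym_{\be}^{\ot d}$, which is not an identity of $\fq$. If $w$ were zero in $N_{p,d+r}$, then its complete linearization would be zero in $N_{p,m+r}$. This contradicts item 1 of Lemma~\ref{lemma8}.
\end{proof}

\begin{theo}\label{theo3}
Let $K$ be an infinite field of characteristic $p>0$. There are $r$ and $d_0$, depending only on $p$, such that the following holds.

1. For all $d\geq1$ we have $\frac{p(p-1)}{2}(d-r)<C(p,d,K)\leq(p-1)^2d+1$.

2. For $d\geq d_0$ we have $C(p,d,K)\leq C^{*}(p,d,K)=\frac{p(p-1)}{2}d+1$.
\end{theo}
\begin{proof}
1. This follows from Theorem~\ref{theo2} and item 1 of Theorem~\ref{theo1}.

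2. The number $C^{*}(p,d,K)-1$ is the highest total degree in $x_1,\ldots,x_d$ of a word which is non-zero in some $N_{p,d'}$ with $d'\geq d$. By Theorem~\ref{theo2} it is at least $\be d$. Suppose that a non-zero word has total degree greater than $\be d$ in these letters. Then one of them occurs more than $\be$ times. By Theorem~\ref{theo1}, at most $M$ letters occur $\be$ or more times, and none occurs more than $(p-1)^2$ times. So the total degree is at most $(\be-1)d+M(p-1)^2$. For $d\geq d_0=M(p-1)^2$ this is a contradiction.
\end{proof}

\begin{remark}
For $p=3$ the category $\Ver$ is the category of vector superspaces, and $\fq=K[\kappa]$ has the multilinear identities of the Grassmann algebra. In this case the bound $3d+1$ is attained by $C(3,d,K)$ for all $d\geq2$ (see~\cite{Lop05}). We do not know whether $C(p,d,K)=C^{*}(p,d,K)$ for $p\geq5$ and large $d$.
\end{remark}

\section{Matrix invariants}

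Let $X_1,\ldots,X_d$ be generic $n\times n$ matrices, and let $R_{n,d}$ be the algebra of polynomials in their entries which are invariant under simultaneous conjugation by $GL_n(K)$. Write $\si_j(X)$ for the sum of the principal $j\times j$ minors of $X$. By Donkin's theorem~\cite{Don}, $R_{n,d}$ is generated by the elements $\si_j(W)$, where $W$ is a non-empty product of generic matrices. Let $R_{n,d}^{+}$ be the ideal of invariants without constant term. Elements of $(R_{n,d}^{+})^2$ are called {\it decomposable}. Denote by $D(n,d,K)$ the highest degree of an element of a minimal homogeneous generating system of $R_{n,d}$. Derksen and Makam~\cite{DM} proved that $D(n,d,K)\leq(d+1)n^4$, and for $n=3$ a minimal generating system is given in~\cite{Lop05}.

\begin{theo}\label{theo4}
Let $K$ be an infinite field of characteristic $p>0$, and let $r$, $d_0$ be as in Theorem~\ref{theo3}. Then for all $d\geq2$
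$$\frac{p(p-1)}{2}(d-r-1)<D(p,d,K)\leq(p-1)^2d+1,$$
and $D(p,d,K)\leq\frac{p(p-1)}{2}d+1$ for $d\geq d_0$. In particular,
$$D(p,d,K)=\frac{p(p-1)}{2}\,d+O(1).$$
\end{theo}
\begin{proof}
By Theorem~\ref{theo3} it suffices to show that
$$C(p,d-1,K)\leq D(p,d,K)\leq C(p,d,K).$$
The first inequality holds for all $n$ by~\cite{Dom}, Theorem 1.1.

For $j<p$, Newton's formulas show that $\si_j(W)$ is a multiple of $\tr(W^j)$ modulo decomposable elements. The invariant $\si_p(W)$ is a product of determinants $\det(X_a)$, which have degree $p\leq C(p,d,K)$. It remains to consider $\tr(WX_a)$, where $\deg W\geq C(p,d,K)$. Such a word $W$ lies in the ideal generated by the $p$-th powers of polynomials in $X_1,\ldots,X_d$ without constant term. By the Cayley--Hamilton theorem, $W$ is a linear combination of words with coefficients in $R_{p,d}^{+}$. Hence $\tr(WX_a)$ is decomposable.
\end{proof}

\end{document}
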